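\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Transitive operators on non-separable spaces]{Topologically transitive operators on non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berm\'udez and Kalton asked which non-separable Banach spaces support a topologically transitive operator. We prove that a space with an unconditional finite-dimensional decomposition, of any cardinality, supports one exactly when it has an operator whose adjoint has no eigenvalues. In general neither this spectral condition nor the Hypercyclicity Criterion decides the matter. There is a twisted Hilbert space which satisfies the spectral condition and has no transitive operator, and another which has a transitive operator but no weakly mixing one. We also show that no condition on vectors and sequences of vectors can be proved to characterize the spaces in question.
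\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question that closes \cite{BK}. An operator $T$ on a Banach space $X$ is \emph{topologically transitive}, or simply \emph{transitive}, if
$$N(O,O')=\{n\ge1:\ T^n(O)\cap O'\ne\emptyset\}$$
is non-empty for all non-empty open sets $O,O'\subset X$. For separable $X$ this is the same as hypercyclicity \cite{GS}. By theorems of S. Ansari \cite{Ansari} and L. Bernal \cite{Bernal}, every infinite-dimensional separable space has such an operator, and there is even a mixing one \cite{Grivaux}. Non-separable Hilbert spaces also have transitive operators. On the other hand, T. Berm\'udez and N. J. Kalton \cite{BK} proved that non-reflexive quotients of von Neumann algebras have none. The same holds for the spaces with few operators of \cite{Shelah}, \cite{SS} and \cite{Wark}, the last of which is uniformly convex. Berm\'udez and Kalton asked whether the non-separable spaces which support a transitive operator can be characterized.

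There are several natural candidates for an answer. Consider the following properties of an operator $T$.
\begin{enumerate}
\item[(P1)] There is a dense linear subspace $D$ such that $T(D)=D$ and every $x\in D$ is annihilated by a power of $T$.
\item[(P2)] $T$ is \emph{mixing}: every $N(O,O')$ is cofinite.
\item[(P3)] $T$ is \emph{mixing along} some strictly increasing sequence $(n_k)$: every $N(O,O')$ contains $n_k$ for all large $k$.
\item[(P4)] $T$ is \emph{weakly mixing}: $T\oplus T$ is transitive.
\item[(P5)] $T$ is transitive.
\item[(P6)] The point spectrum $\sigma_p(T^*)$ is empty.
\end{enumerate}
We say that $X$ \emph{supports} a property if some operator on $X$ has it. A space which supports one of these properties supports the next. The first step is Lemma \ref{shift}, the last is \cite[Proposition 3.3]{BK}, and the others are immediate. The Hypercyclicity Criterion, in the non-separable form of \cite[Proposition 3.2]{BK}, implies (P3). For separable spaces it is equivalent to (P3) and to (P4) \cite{BP}. All the positive examples mentioned above support (P1), and all the negative ones fail to support (P6).

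Our first result answers the question for spaces with an unconditional finite-dimensional decomposition (Theorem \ref{ufdd}). Such a space supports either all six properties or none, so the obstruction used in \cite{BK} is the only one. For a space with an unconditional basis, the answer is expressed by an inequality for the norm.

Our main result is that this fails at every step for twisted Hilbert spaces, that is, for spaces with a subspace $G$ such that both $G$ and the quotient by $G$ are isomorphic to Hilbert spaces. The six properties define six different proper subclasses of the twisted Hilbert spaces (Theorem \ref{hierarchy}). In particular, there is a space which supports a transitive operator but no weakly mixing operator. M. de la Rosa and C. Read \cite{DR} found the first hypercyclic operator failing the Hypercyclicity Criterion; on our space every transitive operator fails it. Moreover, the question for twisted Hilbert spaces contains the problem of deciding which weak$^*$-closed algebras of Hilbert space operators have a weakly mixing member (Theorem \ref{universal}).

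The question of \cite{BK} is an informal one, and we do not offer a criterion valid for all Banach spaces. We do show that such a criterion would have to decide whether an arbitrary graph has an uncountable complete subgraph, and that it cannot refer only to vectors and sequences of vectors (Theorems \ref{graph} and \ref{forcing}).

Our examples come from an operator-valued version of the construction of N. J. Kalton and N. T. Peck \cite{KP}. The Lipschitz function which defines their twisted sum can be detected by testing on long sums of basis vectors; see also \cite{K}. We use one function for each of uncountably many blocks, and deduce that every operator on the resulting space respects a prescribed structure on all but countably many blocks.

Scalars are complex, operators are bounded and linear, and the properties above are considered only on non-zero spaces. An \emph{unconditional decomposition} of $X$ is a family $(X_\alpha)_{\alpha\in\Gamma}$ of non-zero closed subspaces, called \emph{blocks}, with dense span, such that
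$$\Big\|\sum\epsilon_\alpha x_\alpha\Big\|\le C\Big\|\sum x_\alpha\Big\|$$
for all finite sums with $x_\alpha\in X_\alpha$ and $|\epsilon_\alpha|\le1$. We always renorm so that $C=1$, and we write $P_\alpha$ for the coordinate projections. Each separable subset of $X$ is supported on countably many blocks.

The letter $B$ denotes the backward shift on a space $\ell_2(Y)$. For $\lambda>1$ the operator $\lambda B$ has (P1) and (P2), and hence all six properties. If $S$ acts on $Y$, then $S^{(\infty)}=S\oplus S\oplus\cdots$ acts on $\ell_2(Y)$. Finally, $\mathfrak p$ is the least cardinality of a family of subsets of $\mathbb N$ whose finite intersections are all infinite, but for which no infinite set is contained, up to a finite set, in every member. One has $\aleph_1\le\mathfrak p\le\mathfrak c$.

\section{Main results}

We begin with two known lemmas. The first originates in the work of H. Salas \cite{Salas}, and in this generality is due to S. Grivaux and S. Shkarin; see \cite[Chapter 2]{BM}. We include a proof to make clear that separability plays no part.

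\begin{Lem}\label{shift}
If $T$ has {\rm(P1)}, then $I+T$ is mixing.
\end{Lem}

\begin{proof}
Let $x\in D$. Choose $N\ge1$ with $T^Nx=0$ and $u\in D$ with $T^Nu=x$. If $p,q$ are polynomials of degree less than $N$, then $e^zp(z)-q(z)$ solves a linear differential equation of order $2N$ with constant coefficients. It therefore vanishes to order $2N$ at $0$ only when $p=q=0$. Thus $(p,q)\mapsto e^zp-q$ is a bijection onto $\mathbb C[z]/(z^{2N})$. For large $n$ the same is true with $h_n=(1+z/n)^n$ in place of $e^z$, and the inverse maps are uniformly bounded. So there are bounded sequences of polynomials of degree less than $N$ with
$$h_np_n\equiv q_n+z^N,\qquad h_n(p_n'+z^N)\equiv q_n'\pmod{z^{2N}}.$$
Substitute $nT$ for $z$ and apply both sides to $n^{-N}u$. We obtain vectors $y_n\to0$ and $x_n\to x$ with $(I+T)^ny_n\to x$ and $(I+T)^nx_n\to0$. If $y_n'$ is obtained in the same way from a second vector $x'\in D$, then $x_n+y_n'\to x$ and $(I+T)^n(x_n+y_n')\to x'$. Since $D$ is dense, $I+T$ is mixing.
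\end{proof}

Call a set $M\subset\Gamma\times\Gamma$ a \emph{matching} if distinct members of $M$ differ in both coordinates. The next lemma is the diagonal argument of A. Tong \cite{Tong}.

\begin{Lem}\label{diag}
Let $T$ be an operator on a space with an unconditional decomposition, and let $M$ be a matching. Then $T_M=\sum_{(\beta,\alpha)\in M}P_\beta TP_\alpha$ defines an operator with $\|T_M\|\le\|T\|$.
\end{Lem}

\begin{proof}
Only finitely many terms act on a given finitely supported vector, so we may suppose that $M=\{(\beta_j,\alpha_j)\}$ is finite. Then $T_M$ is the average of $(\sum\epsilon_jP_{\beta_j})T(\sum\epsilon_jP_{\alpha_j})$ over all choices of signs.
\end{proof}

\begin{Thm}\label{ufdd}
Let $X$ have an unconditional decomposition $(X_\alpha)_{\alpha\in\Gamma}$ into finite-dimensional blocks. If $X$ supports one of {\rm(P1)--(P6)}, then it supports all of them.

If the decomposition is given by an unconditional basis, this happens if and only if the basis can be indexed as $(e_{i,n})_{i\in I,\,n\ge0}$ in such a way that, for some weights $w_{i,n}>0$,
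\begin{equation}\label{dominate}
\Big\|\sum a_{i,n}w_{i,n}e_{i,n}\Big\|\le\Big\|\sum a_{i,n}e_{i,n+1}\Big\|
\end{equation}
for all finitely supported families of scalars $(a_{i,n})$.
\end{Thm}

\begin{proof}
Suppose $\sigma_p(T^*)=\emptyset$. We shall construct an operator with (P1).

Let $\beta\in\Gamma$, let $L$ be a proper subspace of $X_\beta$ and let $F\subset\Gamma$ be finite. We claim that $P_\beta T^kX_\alpha\not\subset L$ for some $k\ge0$ and some $\alpha\notin F$. If not, take a non-zero $\phi\in X_\beta^*$ vanishing on $L$. All the functionals $T^{*k}(\phi\circ P_\beta)$ vanish on the blocks outside $F$. They therefore span a non-zero finite-dimensional invariant subspace of $T^*$, and $T^*$ has an eigenvalue. This proves the claim.

Call $C\subset\Gamma$ a \emph{supply} for $\beta$ if $|C|\le\dim X_\beta$ and there are integers $k(\alpha)\ge0$, for $\alpha\in C$, such that the spaces $P_\beta T^{k(\alpha)}X_\alpha$ are non-zero and have sum $X_\beta$. Applying the claim at most $\dim X_\beta$ times, and enlarging $L$ and $F$ each time, we find a supply for $\beta$ disjoint from any given finite set. So we may fix for each $\beta$ an infinite sequence $C_1(\beta),C_2(\beta),\dots$ of pairwise disjoint supplies.

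Form a graph on $\Gamma$ by joining $\beta$ to every point of $\bigcup_mC_m(\beta)$. For fixed $\alpha$, the set $\bigcup_kT^kX_\alpha$ is supported on countably many blocks, so $\alpha$ belongs to a supply for only countably many $\beta$. Hence each connected component is countably infinite. List a component as $\beta_1,\beta_2,\dots$. Choose $C(\beta_n)$ successively among the sets $C_m(\beta_n)$ so that it is disjoint from
$$\{\beta_1,\dots,\beta_n\}\cup C(\beta_1)\cup\dots\cup C(\beta_{n-1}).$$
Do this in every component, and call $\beta$ the \emph{parent} of each $\alpha\in C(\beta)$. A point has at most one parent, which comes earlier in the list. Thus every chain of parents terminates.

Fix the exponents $k(\alpha)$ of the chosen supplies, and number the elements of each $C(\beta)$. Let $M(j,k)$ consist of the pairs $(\beta,\alpha)$ such that $\alpha$ is the $j$th element of $C(\beta)$ and $k(\alpha)=k$. This is a matching, so by Lemma \ref{diag} the series
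$$S=\sum_{j\ge1}\sum_{k\ge0}2^{-j-k}(1+\|T\|)^{-k}\,(T^k)_{M(j,k)}$$
converges in norm. If $\alpha$ has parent $\beta$, then $S|_{X_\alpha}$ is a positive multiple of $P_\beta T^{k(\alpha)}|_{X_\alpha}$. If $\alpha$ has no parent, then $S|_{X_\alpha}=0$. Therefore $S$ maps $\sum_{\alpha\in C(\beta)}X_\alpha$ onto $X_\beta$, and each block is annihilated by a power of $S$. So $S$ has (P1), with $D$ the algebraic sum of the blocks.

If the blocks are one-dimensional, each point is the parent of exactly one point. Then $\Gamma$ splits into sequences along which $S$ is a weighted backward shift with non-zero weights. Unconditionality and a rescaling give \eqref{dominate}. Conversely, \eqref{dominate} shows that $e_{i,0}\mapsto0$, $e_{i,n+1}\mapsto w_{i,n}e_{i,n}$ defines an operator, and it has (P1).
\end{proof}

We now turn to twisted Hilbert spaces. A \emph{system} consists of separable Hilbert spaces $E$ and $G\ne\{0\}$, together with contractions $A_i:E\to G$ for $i\ge0$, where $A_0$ is one-one. An \emph{endomorphism} of the system is a pair $(V,U)$ of operators, on $G$ and $E$ respectively, with $VA_i=A_iU$ for all $i$. The \emph{trivial system} has $E=\{0\}$ and $G=\ell_2$.

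Let $(E_\alpha,G_\alpha,(A_{\alpha,i}))_{\alpha\in\Gamma}$ be a family of systems such that
$$\Gamma_0=\{\alpha:E_\alpha\ne\{0\}\}$$
has cardinality at most $\mathfrak c$. Choose numbers $r_\alpha\in[0,1]$ which are distinct on $\Gamma_0$, and put $A_{\alpha,-1}=r_\alpha A_{\alpha,0}$. Let $E$ and $G$ now denote the $\ell_2$-sums of the $E_\alpha$ and of the $G_\alpha$, and let $A_i=\bigoplus_\alpha A_{\alpha,i}$.

Put $t_0=0$, and for $k\ge1$ put $N_k=4^{k!}$ and $t_k=\log\sqrt{N_k}$. Thus $t_{k-1}/t_k\to0$. Fix a sequence $(i(k))_{k\ge1}$ in $\{-1,0,1,\dots\}$ which takes every value infinitely often. Let $\Phi_\alpha:[0,\infty)\to\mathcal L(E_\alpha,G_\alpha)$ be the continuous function which vanishes at $0$ and has derivative $A_{\alpha,i(k)}$ on $(t_{k-1},t_k)$. It is $1$-Lipschitz, and
\begin{equation}\label{slope}
\|\Phi_\alpha(t_k)-t_kA_{\alpha,i(k)}\|\le2t_{k-1}.
\end{equation}
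For finitely supported $x\in E$ and $g\in G$ define
$$(\Omega x)_\alpha=\Phi_\alpha\Big(\log\frac{\|x\|}{\|x_\alpha\|}\Big)x_\alpha,\qquad
(\Omega^\dagger g)_\alpha=\Phi_\alpha\Big(\log\frac{\|g\|}{\|g_\alpha\|}\Big)^*g_\alpha.$$
Here and below, zero coordinates are sent to zero.

\begin{Lem}\label{estimates}
{\rm(1)} Let $s=(s_\alpha)\in\ell_2(\Gamma)$ be finitely supported, and suppose $\|x_\alpha\|\le s_\alpha$ for all $\alpha$. Put $(\Lambda_sx)_\alpha=\Phi_\alpha(\log(\|s\|/s_\alpha))x_\alpha$. Then $\|\Omega x-\Lambda_sx\|\le\|s\|$.

{\rm(2)} For finitely supported $x$ and $g$ we have $|\langle\Omega x,g\rangle-\langle x,\Omega^\dagger g\rangle|\le\|x\|\|g\|$.
\end{Lem}

\begin{proof}
We use the inequality $b\log(a/b)\le a/e$ for $0<b\le a$. In (1), the Lipschitz condition gives
$$\|(\Omega x-\Lambda_sx)_\alpha\|\le\|x_\alpha\|\log\frac{\|s\|}{\|x\|}+\|x_\alpha\|\log\frac{s_\alpha}{\|x_\alpha\|}.$$
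Each of the two families on the right has $\ell_2$-norm at most $\|s\|/e$.

In (2) we may suppose $\|x\|=\|g\|=1$. With $a=\|x_\alpha\|$ and $b=\|g_\alpha\|$, the contribution of the coordinate $\alpha$ is at most $ab|\log(a/b)|\le(a^2+b^2)/e$. The sum is at most $2/e$.
\end{proof}

For finitely supported $(y,x)\in G\times E$ put
$$\|(y,x)\|=\|x\|+\sup_g|\langle y,g\rangle-\langle x,\Omega^\dagger g\rangle|,$$
where $g$ runs through the finitely supported vectors in the unit ball of $G$. By Lemma \ref{estimates}(2), the supremum differs from $\|y-\Omega x\|$ by at most $\|x\|$. So this is a norm, and
\begin{equation}\label{norm}
\tfrac12\|(y,x)\|\le\|y-\Omega x\|+\|x\|\le2\|(y,x)\|.
\end{equation}
We call the completion $X$ the \emph{space of the family}.

The closure of the set of vectors $(y,0)$ is a copy of $G$, and the distance from $(y,x)$ to it lies between $\|x\|$ and $2\|x\|$. Hence $X/G\cong E$. Thus $X$ is a twisted Hilbert space, and in particular is reflexive. The map $\Omega^\dagger$ commutes with multiplication of the coordinates by unimodular scalars, so these multiplications are isometries of $X$. It follows that the spaces $X_\alpha=G_\alpha\oplus E_\alpha$ form an unconditional decomposition. Note that $\Omega x=0$ if $x$ has only one non-zero coordinate. We write $q_\alpha:X\to E_\alpha$ for the surjection $(y,x)\mapsto x_\alpha$.

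\begin{Thm}\label{rigid}
Let $X$ be the space of a family of systems.

{\rm(1)} If $(V_\alpha,U_\alpha)$ are uniformly bounded endomorphisms of the systems, then there is an operator on $X$ which acts on each block $X_\alpha$ as $V_\alpha\oplus U_\alpha$.

{\rm(2)} Let $T$ be any operator on $X$. For all but countably many $\alpha$ there is an endomorphism $(V_\alpha,U_\alpha)$ of the $\alpha$th system with $q_\alpha T=U_\alpha q_\alpha$.
\end{Thm}

\begin{proof}
(1) We may suppose that $V=\bigoplus V_\alpha$ and $U=\bigoplus U_\alpha$ are contractions. Since $V_\alpha\Phi_\alpha(t)=\Phi_\alpha(t)U_\alpha$, we have $V\Omega x=\Lambda_sUx$ with $s_\alpha=\|x_\alpha\|$. Lemma \ref{estimates}(1) gives
$$\|Vy-\Omega Ux\|\le\|y-\Omega x\|+\|x\|,$$
and boundedness follows from \eqref{norm}.

(2) We first record how $\Omega$ acts on long sums. Suppose $x$ has at most $N_k$ non-zero coordinates, each of norm at most $c$. Apply Lemma \ref{estimates}(1) with $s$ equal to $c$ on $N_k$ points and zero elsewhere. Together with \eqref{slope} this gives
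\begin{equation}\label{flat}
\|\Omega x-t_kA_{i(k)}x\|\le c(1+2t_{k-1})\sqrt{N_k}=o(t_k\sqrt{N_k}).
\end{equation}

Write the map $P_\beta T:X_\alpha\to X_\beta$ as
$$(y,x)\mapsto(V_{\beta\alpha}y+W_{\beta\alpha}x,\ R_{\beta\alpha}y+U_{\beta\alpha}x).$$
By \eqref{norm}, the four entries have norm at most $4\|T\|$. If $M$ is a matching, then $T_M(y,x)=(Vy+Wx,Ry+Ux)$ for finitely supported $(y,x)$, where $V,W,R,U$ are formed from the entries indexed by $M$. These operators between Hilbert spaces also have norm at most $4\|T\|$, and they send distinct coordinates to distinct coordinates.

The matrix $(P_\beta TP_\alpha)$ has countably many non-zero entries in each column, because $TX_\alpha$ is separable. The same holds for each row. Indeed, $X_\beta$ has a countable total set of functionals, so it suffices to see that each $\phi\in X^*$ vanishes on all but countably many blocks. Otherwise there are $\delta>0$ and unit vectors $z_1,z_2,\dots$ in distinct blocks with $\phi(z_j)\ge\delta$. By unconditionality they span $\ell_1$, contrary to reflexivity. Consequently, every uncountable set of pairs $(\beta,\alpha)$ with $P_\beta TP_\alpha\ne0$ contains an infinite matching.

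We claim that
\begin{equation}\label{lower}
R_{\beta\alpha}=0
\end{equation}
for all but countably many pairs. Suppose not. Since each $A_{\beta,0}$ is one-one, there are $\delta>0$, an infinite matching $M$ and unit vectors $y_\alpha\in G_\alpha$ with $\|A_{\beta,0}R_{\beta\alpha}y_\alpha\|\ge\delta$ for $(\beta,\alpha)\in M$. Take $k$ with $i(k)=0$, and let $y$ be the sum of $N_k$ of these vectors. Then $\|(y,0)\|=\sqrt{N_k}$ and $T_M(y,0)=(Vy,Ry)$. By Lemma \ref{diag} and \eqref{norm}, $\|Vy-\Omega Ry\|=O(\sqrt{N_k})$, and so $\|\Omega Ry\|=O(\sqrt{N_k})$. Now \eqref{flat} gives
$$\delta t_k\sqrt{N_k}\le t_k\|A_0Ry\|=o(t_k\sqrt{N_k}),$$
which is false for large $k$.

Next we claim that, for each $i\ge-1$,
\begin{equation}\label{intertwine}
V_{\beta\alpha}A_{\alpha,i}=A_{\beta,i}U_{\beta\alpha}
\end{equation}
for all but countably many pairs. If not, there are $\delta>0$, an infinite matching $M$ of pairs satisfying \eqref{lower}, and unit vectors $x_\alpha\in E_\alpha$ such that
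$$\|(V_{\beta\alpha}A_{\alpha,i}-A_{\beta,i}U_{\beta\alpha})x_\alpha\|\ge\delta\qquad((\beta,\alpha)\in M).$$
Take $k$ with $i(k)=i$, and let $x$ be the sum of $N_k$ of these vectors. Then $\|(\Omega x,x)\|\le2\sqrt{N_k}$ and $T_M(\Omega x,x)=(V\Omega x+Wx,Ux)$. As before, $\|V\Omega x-\Omega Ux\|=O(\sqrt{N_k})$. Applying \eqref{flat} to $x$ and to $Ux$ we get
$$\delta t_k\sqrt{N_k}\le t_k\|VA_ix-A_iUx\|=o(t_k\sqrt{N_k}),$$
which is again false for large $k$.

Thus, for all but countably many $\beta$, both \eqref{lower} and \eqref{intertwine} hold for every $\alpha$ and every $i$. Fix such a $\beta$. The cases $i=0$ and $i=-1$ give $(r_\alpha-r_\beta)A_{\beta,0}U_{\beta\alpha}=0$. Hence $U_{\beta\alpha}=0$ whenever $\alpha\ne\beta$; this is automatic if either index lies outside $\Gamma_0$. So $q_\beta T=U_{\beta\beta}q_\beta$ on every block, and therefore on $X$. By \eqref{intertwine}, $(V_{\beta\beta},U_{\beta\beta})$ is an endomorphism.
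\end{proof}

To obtain a space of a prescribed uncountable density $\kappa\ge|\Gamma_0|$, we add $\kappa$ trivial systems to the family. Whenever we use Theorem \ref{rigid}(1), it is understood that the operator acts on these extra blocks as $2B$.

We next collect some standard permanence properties. Call $U$ a \emph{factor} of $T$ if $qT=Uq$ for some surjective operator $q$.

\begin{Lem}\label{perm}
{\rm(1)} Each of {\rm(P1)--(P6)} passes to factors, and so does mixing along a given sequence.

{\rm(2)} Suppose $T$ leaves each block of an unconditional decomposition invariant. Each of {\rm(P1)}, {\rm(P2)}, {\rm(P6)} and mixing along a given sequence holds for $T$ if it holds on every block. Each of {\rm(P4)} and {\rm(P5)} holds for $T$ if it holds on every finite sum of blocks.

{\rm(3)} The direct sum of a transitive operator and a mixing operator is transitive.

{\rm(4)} On a space of density less than $\mathfrak p$, in particular on a separable space, every weakly mixing operator has {\rm(P3)}.
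\end{Lem}

\begin{proof}
(1) For (P1) use $q(D)$, and for (P6) note that $q^*$ is one-one. In the other cases pull back open sets by $q$.

(2) For (P1) take the algebraic sum of the subspaces $D$. For (P6), restrict an eigenvector of $T^*$ to a block on which it does not vanish. Mixing along a given sequence is preserved by finite direct sums. The remaining assertions follow because any finitely many non-empty open sets all meet some finite sum of blocks.

(3) It suffices to see that the sets $N(O,O')$ of a transitive operator are infinite. If $n\in N(O,O')$, then there is $m\in N(O,T^{-n}O')$, and $m+n\in N(O,O')$.

(4) We use an argument of H. Furstenberg \cite{F}. Given non-empty open sets $O_1,O_1',O_2,O_2'$, take $n\in N(O_1,O_2)\cap N(O_1',O_2')$. Then
$$N(O_1\cap T^{-n}O_2,\ O_1'\cap T^{-n}O_2')\subset N(O_1,O_1')\cap N(O_2,O_2').$$
So all finite intersections of the sets $N(O,O')$ are infinite. Now let $O$ and $O'$ run through a base of cardinality less than $\mathfrak p$, and apply the definition of $\mathfrak p$.
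\end{proof}

From now on, an \emph{algebra} means a weak$^*$-closed subalgebra of $\mathcal L(H)$ containing the identity, where $H$ is a non-zero separable Hilbert space.

\begin{Prop}\label{algebra}
For every algebra $\mathcal A\subset\mathcal L(H)$ there is a system with $E=\ell_2(H)$ and the following properties.

{\rm(1)} If $(V,U)$ is an endomorphism, then $U=S^{(\infty)}$ for some $S\in\mathcal A$.

{\rm(2)} For every $S\in\mathcal A$ there is an endomorphism $(V,S^{(\infty)})$ such that $\|V\|\le\|S\|$ and $V\oplus S^{(\infty)}$ is a factor of $S^{(\infty)}$.
\end{Prop}

\begin{proof}
It is well known that $\mathcal A^{(\infty)}=\{S^{(\infty)}:S\in\mathcal A\}$ is determined by its closed invariant subspaces. Indeed, suppose $U$ leaves all of them invariant. Then $U$ commutes with every orthogonal projection in the commutant of $\mathcal L(H)^{(\infty)}$, so $U=S^{(\infty)}$ for some $S\in\mathcal L(H)$. Also $Ux\in\overline{\mathcal A^{(\infty)}x}$ for every $x\in E$. Thus $S$ lies in the ultrastrong closure of $\mathcal A$, which is $\mathcal A$.

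Countably many invariant subspaces $L_1,L_2,\dots$ suffice for this purpose. This is because the condition $UL\not\subset L$ is open in the weak operator topology, and the unit ball of $\mathcal L(E)$ is second countable in that topology.

Put $L_0=\{0\}$, let $G$ be the $\ell_2$-sum of the spaces $E/L_i$, and let $A_i$ be the quotient map onto the $i$th summand. If $(V,U)$ is an endomorphism, then $U$ preserves each $\ker A_i=L_i$, which proves (1). For (2), let $V$ be the direct sum of the operators induced by $S^{(\infty)}$ on the quotients. Then $V\oplus S^{(\infty)}$ is a factor of a countable direct sum of copies of $S^{(\infty)}$, and this sum is unitarily equivalent to $S^{(\infty)}$.
\end{proof}

\begin{Thm}\label{universal}
Let $\mathcal A$ be an algebra and $\kappa$ an uncountable cardinal. There is a twisted Hilbert space $X(\mathcal A)$ of density $\kappa$ which supports a transitive operator if and only if $\mathcal A$ contains a weakly mixing operator. For $j\ne5$, the space $X(\mathcal A)$ supports {\rm(P$j$)} if and only if some member of $\mathcal A$ has {\rm(P$j$)}.
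\end{Thm}

\begin{proof}
Take the space of a family consisting of $\aleph_1$ copies of the system of Proposition \ref{algebra} and $\kappa$ trivial systems. By Theorem \ref{rigid}(2), every operator on it has a factor $S^{(\infty)}$ with $S\in\mathcal A$, and hence has $S$ and $S\oplus S$ as factors. Lemma \ref{perm}(1) now gives necessity in every case.

Conversely, given $S\in\mathcal A$, Theorem \ref{rigid}(1) provides an operator whose non-trivial blocks are factors of $S^{(\infty)}$. By Lemma \ref{perm}(1) and (2), it inherits each of (P1), (P2), (P3) and (P6) from $S$. If $S$ is weakly mixing, then $S$ has (P3) by Lemma \ref{perm}(4), so this case is covered too.
\end{proof}

\section{Applications to the existence of transitive operators}

For von Neumann algebras, Theorem \ref{universal} takes a simple form.

\begin{Prop}\label{vn}
If $\mathcal A$ is a von Neumann algebra on a separable Hilbert space, then $X(\mathcal A)$ supports a transitive operator if and only if $\mathcal A$ is properly infinite.
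\end{Prop}

\begin{proof}
If $\mathcal A$ is properly infinite, its identity is the sum of a sequence of orthogonal equivalent projections. So $\mathcal A$ contains an operator unitarily equivalent to $2B$, which is mixing.

Otherwise $\mathcal A$ has a normal tracial state $\tau$. Identifying $\mathcal A$ with $\mathcal A^{(\infty)}$, we may write $\tau(a)=\langle a\xi,\xi\rangle$ for a unit vector $\xi\in\ell_2(H)$. Suppose $S\in\mathcal A$ is weakly mixing. Then so is $S^{(\infty)}$, by Lemma \ref{perm}(4) and (2). Hence there are a power $a$ of $S^{(\infty)}$ and vectors $x,y$ such that
$$\|x-\xi\|,\quad\|ax\|,\quad\|y\|,\quad\|ay-\xi\|$$
are all less than $\frac14$. Let $p$ and $p'$ be the spectral projections of $|a|$ and $|a^*|$ for $(1,\infty)$. Then $\|px\|\le\|ax\|$ and $\|(1-p')ay\|\le\|y\|$. So $\|p\xi\|<\frac12$ and $\|(1-p')\xi\|<\frac12$, that is, $\tau(p)<\frac14$ and $\tau(p')>\frac34$. But $p$ and $p'$ are equivalent, by the polar decomposition of $a$. This is a contradiction.
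\end{proof}

To separate transitivity from weak mixing we need uncountably many different blocks. They are supplied by the following variant of the constructions in \cite{DR} and \cite{BM07}. The idea of the functional $\phi$ in the proof is taken from those papers. We write $|p|$ for the sum of the moduli of the coefficients of a polynomial $p$.

\begin{Lem}\label{read}
Let $(p_n)_{n\ge1}$ be polynomials with $\deg p_n\le n$ and $|p_n|\le n$, and put $b_n=8^n(n!)^2$. There are a separable Hilbert space $E$, an operator $S$ on $E$ with $\|S\|\le2$, and a cyclic vector $e\ne0$ for $S$, such that
$$\|S^{b_n}e-p_n(S)e\|\le2^{-n}\qquad(n\ge1)$$
and no operator commuting with $S$ is weakly mixing.
\end{Lem}

\begin{proof}
Put $h_0=1$ and $h_n=z^{b_n}-p_n$ for $n\ge1$. For $n,k\ge0$ put $g_{n,k}=2^{n-k}z^kh_n$. Give $\mathbb C[z]$ the seminorm
$$\|f\|=\inf\Big\{\Big(\sum|c_{n,k}|^2\Big)^{1/2}:\ f=\sum c_{n,k}g_{n,k}\Big\},$$
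where the sums are finite. Its Hausdorff completion $E$ is a quotient of $\ell_2$. Since $zg_{n,k}=2g_{n,k+1}$, multiplication by $z$ induces an operator $S$ with $\|S\|\le2$. The class $e$ of $1$ is cyclic, and $\|h_n(S)e\|\le2^{-n}$.

Define a linear functional $\phi$ on $\mathbb C[z]$ by $\phi(1)=1$,
$$\phi(z^{b_n+k})=\phi(z^kp_n),\qquad\phi(z^{2b_n+k})=\phi(z^kp_n^2)\qquad(n\ge1,\ 0\le k<b_n/2),$$
and $\phi(z^j)=0$ for all other $j$. The exponents on the left are distinct and lie in $[b_n,b_{n+1})$, while the polynomials on the right have degree less than $b_n$. So the recursion is legitimate. By induction, $|\phi(z^j)|\le(n!)^2$ for $j<b_{n+1}$. Hence $|\phi(z^j)|\le j+1$ for every $j$.

Let $n\ge1$, $0\le m\le n$ and $j<b_n/4$. We claim that $\phi(z^jh_mh_n)=0$. If $m<n$, this follows from the first defining relation, since $z^jh_m$ has degree less than $b_n/2$. If $m=n$, then $z^jp_n$ has degree less than $b_n/2$, and
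$$\phi(z^jh_n^2)=\phi(z^{2b_n+j})-2\phi(z^{b_n+j}p_n)+\phi(z^jp_n^2)=0.$$
For $j\ge b_n/4$ we have instead
$$|\phi(z^jh_mh_n)|\le(n+1)^2(j+2b_n+1)\le9(n+1)^2(j+1).$$
Treating the terms with $m=n=0$ separately, we obtain
$$\sum_{m,n,k,l}|\phi(g_{m,k}g_{n,l})|\le\sum_{j\ge0}\frac{(j+1)^2}{2^j}+18\sum_{n\ge1}4^n(n+1)^3\sum_{j\ge b_n/4}\frac{(j+1)^2}{2^j}<\infty.$$
Therefore $[f,g]=\phi(fg)$ extends to a bounded symmetric bilinear form on $E$. It satisfies $[Sx,y]=[x,Sy]$ and $[e,e]=1$. In particular $e\ne0$.

Suppose $U$ commutes with $S$. For polynomials $f,g$ we have
$$[Uf(S)e,g(S)e]=[Ue,(fg)(S)e],$$
which is symmetric in $f$ and $g$. So $[Ux,y]=[x,Uy]$ for all $x,y\in E$. If $U$ were weakly mixing, there would be $x_k\to e$, $y_k\to0$ and integers $n_k$ with $U^{n_k}x_k\to0$ and $U^{n_k}y_k\to e$. The identity $[U^{n_k}x_k,y_k]=[x_k,U^{n_k}y_k]$ would then give $0=1$.
\end{proof}

\begin{Thm}\label{nowm}
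For every uncountable cardinal $\kappa$ there is a twisted Hilbert space of density $\kappa$ which supports a transitive operator but no weakly mixing operator. In particular, no operator on it satisfies the Hypercyclicity Criterion.
\end{Thm}

\begin{proof}
Let $\mathcal P$ be the set of polynomials with coefficients in $\mathbb Q+i\mathbb Q$. There are countably many locally constant maps $\{0,1\}^{\mathbb N}\to\mathcal P$. List them as $F_1,F_2,\dots$, with each map occurring infinitely often. By inserting the zero map where necessary, we may assume that every value $p$ of $F_n$ satisfies $\deg p\le n$ and $|p|\le n$.

Choose $\Gamma_0\subset\{0,1\}^{\mathbb N}$ of cardinality $\aleph_1$. For $\alpha\in\Gamma_0$, apply Lemma \ref{read} with $p_n=F_n(\alpha)$ to obtain $E_\alpha$, $S_\alpha$ and $e_\alpha$. Let $\alpha_1,\dots,\alpha_d$ be distinct and let $f_1,\dots,f_d\in\mathcal P$. For infinitely many $n$ we have $F_n(\alpha_l)=f_l$ for all $l$, and along these $n$
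$$S_{\alpha_l}^{b_n}e_{\alpha_l}\to f_l(S_{\alpha_l})e_{\alpha_l}\qquad(1\le l\le d).$$
Thus the orbit of $(e_{\alpha_1},\dots,e_{\alpha_d})$ visits every non-empty open set infinitely often. So $S_{\alpha_1}\oplus\dots\oplus S_{\alpha_d}$ is transitive.

We now use the model of G.-C. Rota \cite{Rota}. Let $G_\alpha=\ell_2(E_\alpha)$ and define
$$J_\alpha x=(4^{-k-1}S_\alpha^kx)_{k\ge0}.$$
Then $J_\alpha$ is one-one, $\|J_\alpha\|\le\frac12$, and $4BJ_\alpha=J_\alpha S_\alpha$. Put $A_{\alpha,0}=J_\alpha$ and $A_{\alpha,i}=J_\alpha S_\alpha$ for $i\ge1$. Let $X$ be the space of these systems together with $\kappa$ trivial ones.

The pairs $(4B,S_\alpha)$ are endomorphisms, so by Theorem \ref{rigid}(1) they define an operator on $X$. It is transitive on every finite sum of blocks by Lemma \ref{perm}(3), and hence on $X$ by Lemma \ref{perm}(2).

On the other hand, if $(V,U)$ is any endomorphism of the $\alpha$th system, with $\alpha\in\Gamma_0$, then
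$$J_\alpha US_\alpha=VJ_\alpha S_\alpha=J_\alpha S_\alpha U.$$
So $U$ commutes with $S_\alpha$ and is not weakly mixing. By Theorem \ref{rigid}(2), every operator on $X$ has such a $U$ as a factor.
\end{proof}

The remaining examples come from bilateral weighted shifts, whose hypercyclicity was determined in \cite{Salas}. Let $v:\mathbb Z\to[1,\infty)$ be $1$-Lipschitz with $v(0)=1$. Let $H_v$ be the Hilbert space of sequences with $\sum|x_j|^2v(j)^{-2}<\infty$, and put $(S_vx)_j=x_{j+1}$. Then $\|S_v\|\le2$. Define
$$\mathcal A_v=\{f(S_v)\oplus f(3B):\ f\in H^\infty(3\mathbb D)\}\subset\mathcal L(H_v\oplus\ell_2).$$
Here $f(3B)$ is the upper triangular Toeplitz operator determined by the Taylor coefficients of $f(3z)$, and its norm is $\|f\|_\infty$. The homomorphism $f\mapsto f(S_v)\oplus f(3B)$ is weak$^*$-continuous and bounded below. So its range is weak$^*$-closed, and $\mathcal A_v$ is an algebra.

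We identify the dual of $H_v$ with the space of functions $\psi=\sum\psi_jz^j$ on the unit circle $\mathbb T$ for which $\|\psi\|^2=\sum|\psi_j|^2v(j)^2$ is finite, by setting $\psi(x)=\sum\psi_jx_j$. The adjoint of $f(S_v)$ is then multiplication by $f$. Since $v(j)\le1+|j|$, every smooth $\psi$ belongs to the dual, and
\begin{equation}\label{smooth}
\|\psi\|\le\|\psi\|_{L_2}+\|\psi'\|_{L_2}.
\end{equation}

Put $a_m=2^{m^2}$ for $m\ge1$. For an infinite set $\Delta$ of positive integers, let
$$v_\Delta(j)=\max\Big\{1,\ \sup_{m\in\Delta}\big(m-\big||j|-a_m\big|\big)\Big\}.$$
When $v=v_\Delta$ we write $S_\Delta$ and $\mathcal A_\Delta$. If $x$ and $y$ are finitely supported, then as $m\to\infty$ in $\Delta$ the vector $x+S_\Delta^{-a_m}y$ tends to $x$, and its image under $S_\Delta^{a_m}$ tends to $y$. Hence $S_\Delta\oplus3B$ is mixing along $(a_m)_{m\in\Delta}$. No member of $\mathcal A_\Delta$ can do much better.

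\begin{Lem}\label{times}
Let $f\in H^\infty(3\mathbb D)$, and suppose $f(S_\Delta)$ is mixing along $(n_k)$. Then the distance from $\log n_k$ to $\{\log a_m:m\in\Delta\}$ is bounded.
\end{Lem}

\begin{proof}
Put $U=f(S_\Delta)$, and let $\psi$ be a non-zero functional. For each $\epsilon>0$ and all large $k$, there is $x$ with $\|x\|<\epsilon$ and $|\psi(U^{n_k}x)|>1$. Thus
\begin{equation}\label{grow}
\|f^{n_k}\psi\|\to\infty.
\end{equation}
For all large $k$ there is also $x$ with $|\psi(x)|>1$ and $\|U^{n_k}x\|<\epsilon$. So any functionals $\chi_k$ with $f^{n_k}\chi_k=\psi$ satisfy $\|\chi_k\|\to\infty$.

If $|f|<1$ on a closed arc of $\mathbb T$, take a smooth $\psi\ne0$ supported in that arc. Then $\|f^n\psi\|\to0$ by \eqref{smooth}, which is impossible. If $|f|>1$ on a closed arc, we get $\|f^{-n}\psi\|\to0$ in the same way, which is also impossible. Hence $|f|=1$ on $\mathbb T$. By \eqref{grow}, $f$ is not constant.

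It follows that $\rho=\max_{|z|=1/2}|f(z)|<1$. Put $R=\max_{|z|=2}|f(z)|$. The Taylor coefficients $c_{n,j}$ of $f^n$ satisfy
$$\sum_j|c_{n,j}|^2=1,\qquad|c_{n,j}|\le\min(2^j\rho^n,\ 2^{-j}R^n).$$
Choose $C>1$ with $2^{1/C}\rho<1$ and $2^C>R$. Then
$$\sum_{j\notin[n/C,\,Cn]}(1+j)^2|c_{n,j}|^2\to0.$$
So $\|f^n\|^2\le1+o(1)$ for those $n$ for which $v_\Delta=1$ on $[n/C,Cn]$. By \eqref{grow} with $\psi=1$, for every large $k$ there is $j\in[n_k/C,Cn_k]$ with $v_\Delta(j)>1$. Then $|j-a_m|<m\le a_m/2$ for some $m\in\Delta$, and therefore $|\log n_k-\log a_m|\le\log(2C)$.
\end{proof}

\begin{Thm}\label{hierarchy}
Let $\kappa$ be an uncountable cardinal.

{\rm(1)} There is a twisted Hilbert space of density $\kappa$ which does not support {\rm(P6)}.

{\rm(2)} For each $j\in\{2,3,5,6\}$ there is a twisted Hilbert space of density $\kappa$ which supports {\rm(P$j$)} but none of the preceding properties.

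{\rm(3)} There is a Banach space of density $\kappa$ which supports {\rm(P4)} but not {\rm(P3)} if and only if $\kappa\ge\mathfrak p$. In that case it can be taken to be a twisted Hilbert space.
\end{Thm}

\begin{proof}
(1) Apply Theorem \ref{universal} to the algebra of scalars.

(2) For $j=6$ take $X(\mathcal A)$, where $\mathcal A=L_\infty[0,1]$ acts on $L_2[0,1]$. Multiplication by the variable has (P6), and Proposition \ref{vn} excludes (P5). The case $j=5$ is Theorem \ref{nowm}.

For $j=3$ take $X(\mathcal A_\Delta)$ for any infinite $\Delta$. The operator $S_\Delta\oplus3B$ has (P3). Since $\log a_{m+1}-\log a_m\to\infty$, Lemma \ref{times} shows that no member of $\mathcal A_\Delta$ is mixing.

For $j=2$ take $X(\mathcal A_v)$ with $v(l)=1+|l|$. Since $S_v^{\pm n}x\to0$ for finitely supported $x$, the operator $S_v\oplus3B$ is mixing. It remains to see that no $f(S_v)$ has (P1). This is clear if $f=0$. Otherwise take a smooth $\psi\ne0$ supported in a closed arc on which $f$ has no zeros. Then $\psi=f^n(f^{-n}\psi)$ annihilates $\ker f(S_v)^n$ for every $n$, so the union of these kernels is not dense.

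(3) Necessity is Lemma \ref{perm}(4). Suppose $\kappa\ge\mathfrak p$. Let $(\Delta_\alpha)_{\alpha\in\Gamma_0}$, with $|\Gamma_0|=\mathfrak p$, list a family as in the definition of $\mathfrak p$, each member being repeated uncountably often. Let $X$ be the space of the systems attached to the algebras $\mathcal A_{\Delta_\alpha}$ by Proposition \ref{algebra}, together with $\kappa$ trivial systems.

The operators $S_{\Delta_\alpha}\oplus3B$ induce an operator on $X$. On a finite sum of blocks it is mixing along $(a_m)$, where $m$ runs through the intersection of the corresponding sets $\Delta_\alpha$. This intersection is infinite, so the operator is weakly mixing by Lemma \ref{perm}(2).

Suppose some operator on $X$ is mixing along $(n_k)$, and let $m_k$ minimize $|\log n_k-\log a_m|$ over all $m\ge1$. Then $m_k\to\infty$. Let $\Delta$ be any member of the family. Since $\Delta$ occurs uncountably often, Theorem \ref{rigid}(2) shows that some $f(S_\Delta)$ is a factor of our operator. By Lemma \ref{times}, and because the gaps between the numbers $\log a_m$ tend to infinity, $m_k\in\Delta$ for all large $k$. Thus the infinite set $\{m_k:k\ge1\}$ is contained, up to a finite set, in every member of the family. This contradicts the choice of the family.
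\end{proof}

Finally we show what any general characterization would have to involve. Let $Z$ be the space of $\aleph_1$ copies of the system with $E=G=\mathbb C$ and $A_i=1$ for all $i$. By Theorem \ref{rigid}(2), for every operator $T$ on $Z$, all but countably many of the functionals $q_\alpha$ are eigenvectors of $T^*$.

Let $\mathcal G$ be a graph with at least one vertex. Let $Y$ be the completion of the finitely supported functions on its vertices under the norm
$$\|y\|=\sup\Big\{\sum_{\gamma\in K}|y_\gamma|:\ K\text{ is a complete subgraph of }\mathcal G\Big\}.$$
This is the usual norm attached to an adequate family of sets; compare \cite{Talagrand}. Put $X_{\mathcal G}=Z\oplus\ell_2(Y)$. This space has an unconditional decomposition into blocks of dimension at most two.

\begin{Thm}\label{graph}
If $\mathcal G$ has an uncountable complete subgraph, then $X_{\mathcal G}$ supports a mixing operator. Otherwise $\sigma_p(T^*)\ne\emptyset$ for every operator $T$ on $X_{\mathcal G}$.
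\end{Thm}

\begin{proof}
In the first case $Y$ contains a complemented copy of $L=\ell_1(\omega_1)$. Since $L\cong L\oplus\ell_1(L)$, we have $X_{\mathcal G}\cong Z\oplus\ell_1(L)\oplus\ell_2(Y)$. As $Z$ has density $\aleph_1$, there is a surjective operator $\pi:L\to Z$. The operator
$$(z,(u_0,u_1,\dots),w)\mapsto(\pi u_0,(u_1,u_2,\dots),Bw)$$
has (P1), and Lemma \ref{shift} applies.

In the second case, we claim that any operator $R:Y\to Z$ vanishes on all but countably many basis vectors $e_\gamma$. If not, there are $\delta>0$ and $\aleph_1$ vertices with $\|Re_\gamma\|\ge\delta$. By the Dushnik--Miller theorem \cite{DM}, a graph on $\aleph_1$ vertices has either an uncountable complete subgraph or an infinite independent set. So infinitely many of these $e_\gamma$ form the unit vector basis of a copy of $c_0$. This is impossible, since every operator from $c_0$ into a reflexive space is compact.

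Thus every operator from $\ell_2(Y)$ into $Z$ has separable range, and is annihilated by all but countably many $q_\alpha$. Now write an operator $T$ on $Z\oplus\ell_2(Y)$ as a $2\times2$ matrix. For all but countably many $\alpha$, the functional $(z,w)\mapsto q_\alpha z$ is an eigenvector of $T^*$.
\end{proof}

\begin{Thm}\label{forcing}
There is a Banach space $X$ which supports no transitive operator, but which supports a mixing operator in a forcing extension having no new countable sequences of ground model elements.
\end{Thm}

\begin{proof}
Let $W\subset\omega_1$ be stationary with stationary complement. Let $\mathbb P$ consist of the countable closed subsets of $\omega_1$ contained in $W$, ordered by end-extension, and let $\mathcal G$ be its comparability graph. The union of an uncountable chain in $\mathbb P$ would be a closed unbounded subset of $W$. So there is no such chain, and $X=X_{\mathcal G}$ supports no transitive operator.

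By a theorem of J. Baumgartner, L. Harrington and E. Kleinberg \cite{BHK}, forcing with $\mathbb P$ adds no countable sequences of ground model elements, and the union of the generic chain is a closed unbounded subset of $W$. In particular $\omega_1$ is preserved and the generic chain is uncountable. There are no new scalars and no new Cauchy sequences, so $X$ is still the Banach space $X_{\mathcal G}$ in the extension. Now apply Theorem \ref{graph} there.
\end{proof}

Consider a condition on a Banach space whose quantifiers range only over scalars, vectors and sequences of these. Such a condition may speak of separable subspaces and of operators between them. It has the same truth value for $X$ before and after the extension in Theorem \ref{forcing}. Therefore, if ZFC is consistent, no such condition can be proved in ZFC to characterize the spaces which support a transitive operator.

We end with a question suggested by \cite{BK} and Proposition \ref{vn}: {\em Does the predual of every type ${\rm II}_1$ factor support a topologically transitive operator?}

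\end{document}
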